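\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\Xbar}{\overline{X}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fix}{fix}
\newcommand{\Thm}[1]{\medskip\noindent{\bf #1. }}
\newcommand{\proof}{\noindent{\em Proof. }}
\newcommand{\ebew}{\hfill$\Box$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{The Kodaira Dimension of Drinfeld Modular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
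\maketitle

Drinfeld modular varieties classify Drinfeld $A$-modules of rank $r$ with level structure. They are affine varieties of dimension $r-1$ in positive characteristic. Their components are the quotients $X_\Gamma=\Gamma\backslash\Omega$ of Drinfeld's period domain by the congruence subgroups $\Gamma$ of a modular group $\Gamma(1)$. Satake compactifications were constructed by Kapranov \cite{Ka} and Pink \cite{P}, and toroidal ones, for $A=\FF_q[t]$, by Fukaya, Kato and Sharifi \cite{FKS}. This paper is concerned with the birational type of $X_\Gamma$.

For $r=2$ there are genus formulas \cite{Ge}, and Cornelissen, Kato and Kool \cite{CKK} proved that the gonality grows linearly with the index of $\Gamma$. For $r\ge3$ the varieties of level $1$ and $t$ over $\FF_q[t]$ are rational \cite{P}, and we have found no result on the Kodaira dimension for higher level in the literature. Smooth {\em compact} quotients of $\Omega$ by torsion free groups have ample canonical bundle \cite{Mu,Ku}, but they have neither boundary nor ramification. We show that the question has the expected answer for all levels with finitely many exceptions.

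\Thm{Theorem}{\em Fix $A$ and $r\ge2$. Then $X_\Gamma$ is of general type for all but finitely many congruence subgroups $\Gamma\subset\Gamma(1)$. Its canonical volume satisfies
\[ \vol(X_\Gamma)\ \ge\ (1-o(1))\; r^{r-1}\,\delta\cdot[\Gamma(1):\Gamma] \]
as the index tends to infinity.}\medskip

Here $\delta>0$ is the top self intersection number, at level one, of the $\QQ$-divisor $L$ of modular forms of weight one. For $A=\FF_q[t]$ it equals $\prod_{i=2}^r(q^i-1)^{-1}$. The theorem applies in particular to the Hecke subgroups $\Gamma_0(N)$. Our proof does not list the exceptions.

Over the complex numbers, finiteness theorems of this kind are due to Borisov \cite{Bo} for Siegel threefolds and to Ma \cite{Ma} for orthogonal modular varieties. Like Tai's theorem \cite{T}, they rest on a description of the boundary and of the quotient singularities. In our case the boundary is wildly ramified, and we avoid describing it. Wronskians of Poincar\'e series give an inequality $K\ge rL-Z$ with $Z$ effective. A character estimate shows that most sheets of $X_\Gamma\to X_{\Gamma(1)}$ look like $\Omega$, and a count of degrees on these sheets shows that $Z$ is small.

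The second part deals with the moduli space $X_1(N)$ of Drinfeld modules with a point of order $N$. There we write down pluricanonical forms on every subvariety.

\Thm{Theorem}{\em Fix $A$ and $r\ge2$. If $\deg N$ is large enough, then every positive dimensional subvariety of $X_1(N)$ is of general type.}\medskip

This is a counterpart of the theorems of Nadel \cite{N} and Brunebarbe \cite{Br} on complex locally symmetric varieties of high level.

\section*{Part I: Arbitrary level}
\setcounter{section}{1}

Let $F$ be a global function field with constant field $\FF_q$, let $\infty$ be a place of $F$, and let $A$ be the ring of functions regular outside $\infty$. Let $C$ be the completed algebraic closure of $F_\infty$, with $|a|=q^{\deg a}$ for $a\in A$. Varieties are irreducible and defined over $C$, analytic spaces are Berkovich spaces, and logarithms are taken to the base $q$. We fix $r\ge2$ and put $n:=r-1$.

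The period domain $\Omega\subset\PP^n$ is the complement of all $F_\infty$-rational hyperplanes. We write its points as columns $z=(z_0,\dots,z_n)^t$, and linear forms as rows. A {\em form of weight $w$} is a holomorphic function on the cone over $\Omega$ which is homogeneous of degree $-w$. Let $\Lambda\subset F^r$ be a projective $A$-submodule of rank $r$ and put
\[ \Gamma(1):=\GL(\Lambda)/\FF_q^* . \]
Elements of $\GL(\Lambda)$ have determinant in $\FF_q^*$. For a nonzero ideal $N$ let $\Gamma(N)$ be the image in $\Gamma(1)$ of the kernel of $\GL(\Lambda)\to\GL(\Lambda/N\Lambda)$.

\begin{defi}\em
A {\em congruence subgroup} is a subgroup $\Gamma\subset\Gamma(1)$ which contains some $\Gamma(N)$. We put $X_\Gamma:=\Gamma\backslash\Omega$ and $d(\Gamma):=[\Gamma(1):\Gamma]$.
\end{defi}

By Drinfeld \cite{D}, $X_\Gamma$ is a normal affine variety, and each component over $C$ of a Drinfeld modular variety of rank $r$ is of this form. Up to isomorphism there are only finitely many $\Lambda$.

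Fix a nonconstant $t\in A$ and put $\rho:=r\deg t$. The Drinfeld module of the lattice $\Lambda z\subset C$ satisfies
\[ \phi_t(X)=tX+g_1(z)X^q+\dots+g_\rho(z)X^{q^\rho}, \]
where $g_i$ is an invariant form of weight $q^i-1$ and $\Delta:=g_\rho$ has no zeros. Fix an integer $k>r$ divisible by $q^i-1$ for $1\le i\le\rho$. The forms $g_i^{k/(q^i-1)}$ define a finite morphism from $X_\Gamma$ to the open set $\{\Delta\ne0\}$ of $\PP^{\rho-1}$. The Satake compactification $\Xbar_\Gamma$ is the normalization in $C(X_\Gamma)$ of the closure of the image, see \cite{Ka,P}. Its boundary is $\{\Delta=0\}$. Let $kL$ be the pullback of the hyperplane class. Then $L$ is ample and
\[ L^n=\delta\cdot d(\Gamma), \]
where $\delta>0$ does not depend on $\Gamma$.

Since resolution of singularities is not available, we use the following definition. It agrees with the usual one whenever there is a smooth projective model.

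\begin{defi}\em
A rational $j$-canonical form on a variety $X$ of dimension $m$ is {\em regular} if it has no pole along any prime divisor of any normal model of $X$. We say that $X$ is of {\em general type} if for some $j$ the regular $j$-canonical forms define a birational map. If $P_j$ is the dimension of the space of these forms, we put $\vol(X):=\limsup\, m!\,P_j/j^m$.
\end{defi}

Given sections $s_0,\dots,s_m$ of a line bundle $H$ on $X$, their {\em Wronskian} is
\[ \eta(s_0,\dots,s_m):=\sum_{i=0}^m(-1)^is_i\;ds_0\wedge\dots\wedge\widehat{ds_i}\wedge\dots\wedge ds_m . \]
It gets multiplied by $f^{m+1}$ if all $s_i$ are multiplied by $f$. Hence it is a section of $K+(m+1)H$ on the smooth locus of every normal model that dominates $X$.

To recognize sections of multiples of $L$ we use the function
\[ \calD(z):=\inf\ \frac{|a_1z|\cdots|a_rz|}{|\det(a_1,\dots,a_r)|}, \]
where the infimum is taken over all bases of $F_\infty^r$. It is the volume of the norm $a\mapsto|az|$, and $\calD(gz)=|\det g|\,\calD(z)$. The map from $\Omega$ to the Bruhat--Tits building which sends $z$ to the class of this norm is continuous and proper \cite{D,Be}. Therefore $\calD$ is continuous, $\Gamma(1)$ acts properly on $\Omega$, and $G:=\SL_r(F_\infty)$ acts cocompactly. If we scale $z$ so that $\max|z_i|=1$, then $\calD(z)\le1$, and $\calD(z)\to0$ as $z$ leaves every compact subset of $\Omega$. Put
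\[ u_0:=\max_i\frac{\log|g_i|}{q^i-1},\qquad u_\Delta:=\frac{\log|\Delta|}{q^\rho-1},\qquad u_P:=-\frac1r\log\calD . \]
These are potentials of metrics on $L$, so their differences are functions on $X_{\Gamma(1)}$. The first metric extends to $\Xbar_\Gamma$. For a form $s$ of weight $w$ we put $\|s\|:=|s|\,\calD^{w/r}$.

\begin{lemma}\label{growth}
There is a constant $c$ such that
\[ -c\ \le\ u_0-u_P\ \le\ c+c\log(1+u_0-u_\Delta). \]
\end{lemma}

\proof
By continuity it is enough to consider $C$-valued points. Choose an orthogonal $\FF_q[t]$-basis $\lambda_1,\dots,\lambda_\rho$ of $\Lambda z$ and scale $z$ so that $1=|\lambda_1|\le\dots\le|\lambda_\rho|=:\mu$. Minkowski's theorem bounds $\calD(z)$ from below. Some $r$ of the $\lambda_i$ are independent over $F$, and the nonzero determinants of vectors in $\Lambda$ are bounded from below. So $\calD(z)=O(\mu^r)$.

Let $e$ be the exponential function of $\Lambda z$. The roots of $\phi_t$ are the $e(x)$ with $x=\sum c_i\lambda_i/t$ and $c_i\in\FF_q$, and
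\[ |e(x)|=|x|\prod_{\lambda\in\Lambda z,\ 0<|\lambda|<|x|}|x/\lambda| . \]
The smallest nonzero root thus has absolute value $1/|t|$. By the Newton polygon $u_0(z)$ is bounded above and below. For $x=\lambda_\rho/t$, each nonzero $\lambda\in\FF_q[t]\lambda_1$ with $|\lambda|\le\mu/|t|^2$ contributes a factor of at least $|t|$. There are at least $(\mu/|t|^2)^{1/\deg t}-1$ such $\lambda$. Since $t/\Delta$ is, up to sign, the product of the nonzero roots, we get
\[ \log\mu=O\bigl(1+\log(1+u_0-u_\Delta)\bigr). \]
Both inequalities follow.
\ebew

\begin{cor}\label{alg}
Let $s$ be a $\Gamma$-invariant form whose weight $w$ is a positive multiple of $k$. If $\|s\|$ is bounded, then $s\in H^0(\Xbar_\Gamma,wL)$.
\end{cor}

\proof
By the lemma $s$ is bounded for the metric $u_0$. As $\Xbar_\Gamma$ is normal, $s$ extends over the boundary by Riemann's extension theorem \cite{Ba}. It is algebraic by GAGA.
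\ebew

Next we count fixed points. Put $\widehat S:=\prod_{\mathfrak p}\SL(\Lambda_{\mathfrak p})\cong\prod_{\mathfrak p}\SL_r(A_{\mathfrak p})$. The group $\SL(\Lambda)$ is dense in $\widehat S$ by strong approximation. We need a theorem of Gluck \cite{Gl}: if $\gamma\in\SL_r(\FF_Q)$ is not central and $\chi$ is a nontrivial irreducible complex character, then $|\chi(\gamma)|/\chi(1)=O(Q^{-1/2})$, uniformly in $\gamma$ and $\chi$.

\begin{lemma}\label{char}
Let $\gamma\in\SL(\Lambda)$ be nonscalar, and let $\chi_1,\chi_2,\dots$ be distinct continuous irreducible complex characters of $\widehat S$. Then $\chi_i(\gamma)/\chi_i(1)\to0$.
\end{lemma}

\proof
We are free to pass to subsequences. Each $\chi_i$ is a product of local characters, so it suffices to treat one local factor for each $i$. Let $K_l$ be the kernel of $\SL_r(A_{\mathfrak p})\to\SL_r(A/\mathfrak p^l)$. The level of a local factor is the least $l$ such that $K_l$ acts trivially. Since the $\chi_i$ are distinct, we can choose factors $\chi$ of level $l\ge1$ at primes $\mathfrak p$ such that either $\deg\mathfrak p\to\infty$, or $\mathfrak p$ is fixed and $l\to\infty$. Note that $\gamma$ is nonscalar modulo almost all $\mathfrak p$. So Gluck's theorem settles the case $l=1$.

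Let $l\ge2$ and $j:=\lfloor l/2\rfloor$. The group $K_{l-j}/K_l\cong\mathfrak{sl}_r(A/\mathfrak p^j)$ is abelian, and the trace form identifies its dual with the $r\times r$ matrices over $A/\mathfrak p^j$ modulo scalars. By Clifford's theorem $\chi$ restricts to a multiple of the sum over the orbit of one class $\xi$. This class is nonzero modulo $\mathfrak p$, because the level is exactly $l$. Since $\gamma$ permutes the isotypic components, $|\chi(\gamma)|/\chi(1)$ is at most the Haar measure of
\[ \{x\in\SL_r(A_{\mathfrak p}):\ x^{-1}\gamma x\ \mbox{fixes}\ \xi\}. \]
Over any field, and for nonscalar $\gamma$ and $\xi$, this condition defines a proper closed subset of $\SL_r$, by equations of bounded degree. Indeed, over the algebraic closure the conjugates of $\gamma$ generate $\SL_r$. This group is perfect, so a matrix which it fixes modulo scalars is fixed, hence scalar.

\underline{Case 1:} $\deg\mathfrak p\to\infty$. Counting points modulo $\mathfrak p$ shows that the measure is $O(q^{-\deg\mathfrak p})$.

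\underline{Case 2:} $\mathfrak p$ is fixed. We may assume that the classes $\xi$ converge to a nonzero class $\xi_\infty$ over $A_{\mathfrak p}$. For each $j_0$ our sets eventually lie in the set of $x$ such that $x^{-1}\gamma x$ fixes $\xi_\infty$ modulo $\mathfrak p^{j_0}$. As $j_0\to\infty$ the latter sets decrease to the set of $A_{\mathfrak p}$-points of a proper closed subset of $\SL_r$. It has measure zero.
\ebew

Let $\fix(\gamma,\Gamma)$ be the proportion of the cosets in $\Gamma(1)/\Gamma$ that are fixed by $\gamma$. The next statement is Benjamini--Schramm convergence in the sense of \cite{ABB}.

\begin{prop}\label{BS}
Let $\Gamma_1,\Gamma_2,\dots$ be distinct congruence subgroups. Then $d(\Gamma_i)\to\infty$, and $\fix(\gamma,\Gamma_i)\to0$ for each $\gamma\ne1$ in $\Gamma(1)$.
\end{prop}

\proof
The group $\widehat S$ has only finitely many irreducible representations of a given dimension $s$. Otherwise take $s^2+1$ elements of $\SL(\Lambda)$ that are distinct modulo scalars. By lemma \ref{char} they would act by almost orthogonal unitary $s\times s$ matrices, which is impossible.

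The action of $\SL(\Lambda)$ on $\Gamma(1)/\Gamma$ extends to $\widehat S$. So all congruence subgroups of bounded index contain one subgroup of finite index. This proves $d(\Gamma_i)\to\infty$.

The action has at most $q-1$ orbits. Hence an irreducible character $\chi$ occurs in the permutation character at most $(q-1)\chi(1)$ times, and any finite set of characters contributes $o(d(\Gamma_i))$ to its values. By lemma \ref{char} the second claim holds if $\gamma$ comes from $\SL(\Lambda)$.

A general $\gamma\ne1$ has infinitely many conjugates, because $\Gamma(1)$ is Zariski dense in ${\rm PGL}_r$. For distinct conjugates $\gamma_1,\dots,\gamma_s$ inclusion and exclusion gives
\[ s\cdot\fix(\gamma,\Gamma_i)\ \le\ 1+\sum_{a<b}\fix(\gamma_a^{-1}\gamma_b,\Gamma_i). \]
The elements $\gamma_a^{-1}\gamma_b$ come from $\SL(\Lambda)$. So $\limsup\fix(\gamma,\Gamma_i)\le1/s$ for every $s$.
\ebew

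Degrees will be computed with Monge--Amp\`ere measures. Call a metric on a $\QQ$-line bundle {\em of Fubini--Study type} if its local potentials have the form $u=\frac1b\log\max|f_i|$, for a positive integer $b$ and finitely many holomorphic $f_i$ without common zero. This class is stable under maxima and under addition of rational constants. On an open subset of the analytification of an $n$-dimensional variety such a metric has a positive measure $\MA(u)$ with the following properties, see \cite{CL} and \cite[\S\S 5, 6]{CLD}.

\begin{itemize}
\item[(M1)] It is local and invariant under analytic isomorphisms. It does not change if a rational multiple of $\log|f|$ is added to $u$, with $f$ invertible. For rational $c>0$ one has $\MA(cu)=c^n\MA(u)$.
\item[(M2)] On a projective variety its total mass is the degree of the bundle. Its support consists of finitely many points, none of which lies on a proper subvariety. For a finite surjective morphism $\pi$ of projective varieties one has $\pi_*\MA(\pi^*u)=\deg\pi\cdot\MA(u)$.
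\end{itemize}

Choose $a_0,\dots,a_k\in F_\infty^r$ such that any $r$ of them are independent. Put
\[ f(z):=\prod_{j=0}^k(a_jz)^{-1},\qquad s_i:=z_if\quad(0\le i\le n),\qquad \ell:=\frac{\log|f|}{k+1}. \]
The $s_i$ have weight $k$. If $\max|z_i|=1$, then all but at most $n$ of the $|a_jz|$ exceed a fixed positive constant. The product of the $r$ smallest ones is at least a constant times $\calD(z)$. Hence $|f|=O(1/\calD)$. Because $k>r$, the norms $\|s_i\|$ are bounded and tend to $0$ at infinity on $\Omega$. For the same reason $\ell-u_P$ is bounded above and tends to $-\infty$ at infinity.

For a nonempty finite set $\Sigma\subset G$ we define the $\Gamma(1)$-invariant potential
\[ u_\Sigma(z):=\max\{\ell(g\gamma z):\ g\in\Sigma,\ \gamma\in\Gamma(1)\}. \]
Locally only finitely many terms matter, so $u_\Sigma$ is of Fubini--Study type on $\Omega$.

Let $U\subset\Omega$ be open and relatively compact. For $z\in U$ let $1/\theta_U(z)$ be the number of $\gamma\in\Gamma(1)$ with $\gamma z\in U$. Each coset $\beta\Gamma$ defines a map
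\[ \iota_\beta:U\to X_\Gamma,\qquad z\mapsto\Gamma\beta^{-1}z . \]
It is an open immersion, unless $\beta\Gamma$ is fixed by one of the finitely many $\gamma\ne1$ with $\gamma U\cap U\ne\emptyset$. Transport $\theta_U$ to $X_\Gamma$ by these open immersions and extend by zero. The resulting functions have sum at most $1$. If all $\iota_\beta$ are open immersions, the sum equals $1$ over the image of $U$ in $X_{\Gamma(1)}$.

The following proposition says that $u_\Sigma$ captures almost the whole degree of $L$. Its proof adapts the comparison principle of Bedford and Taylor \cite{BT}.

\begin{prop}\label{mass}
For each rational $\varepsilon\in(0,1)$ there are $\Sigma$ and $U$ such that
\[ \int_U\theta_U\,\MA(u_\Sigma)\ \ge\ (1-\varepsilon)^n\,\delta . \]
\end{prop}

\proof
All constants will be rational. Since $G$ acts cocompactly, there is a $b$ such that $\ell-u_P<b$ everywhere and such that each $G$-orbit meets the set $\{\ell-u_P>-b\}$. By (M2) the measure $\MA(u_0)$ on $\Xbar_{\Gamma(1)}$ is supported on a finite set $S\subset X_{\Gamma(1)}$. Put
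\[ v:=(1-\varepsilon)u_0+\varepsilon u_\Delta+b', \]
with $b'$ so large that $v>u_P+b$ on $S$. For $\tau>0$ the set
\[ E:=\{v\ge u_0-\tau\}=\{u_0-u_\Delta\le(b'+\tau)/\varepsilon\} \]
is a compact subset of $X_{\Gamma(1)}$. By lemma \ref{growth} we have $u_0-u_P=O(\log\tau)$ on $E$ as $\tau\to\infty$. So we can fix $\tau$ such that
\[ u_0-\tau<u_P-b\ \ \mbox{on }E\qquad\mbox{and}\qquad u_0-\tau<v\ \ \mbox{on }S. \]
By compactness there is a finite $\Sigma$ with $u_\Sigma>u_P-b$ on $E$. The set $E':=\{u_\Sigma\ge u_0-\tau\}$ contains $E$. It is compact, because $u_\Sigma-u_P$ is bounded below on it by lemma \ref{growth}. Choose $U$ such that its image in $X_{\Gamma(1)}$ contains $E'$.

Now take $N$ such that no $\gamma\ne1$ in $\Gamma(N)$ satisfies $\gamma U\cap U\ne\emptyset$. As $\Gamma(N)$ is normal, all maps $\iota_\beta:U\to X_{\Gamma(N)}$ are open immersions. Consider on $\Xbar_{\Gamma(N)}$ the metrics
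\[ w_1:=\max(u_0-\tau,\ u_\Sigma),\qquad w_2:=\max(w_1,\ v). \]
Outside the preimage of $E'$ both equal $u_0-\tau$, so both are of Fubini--Study type. Let $\widetilde E$ and $\widetilde S$ be the preimages of $E$ and $S$. The two metrics agree outside $\widetilde E$, and their measures have the same total mass. Hence
\[ \MA(w_1)(\widetilde E)=\MA(w_2)(\widetilde E). \]
Near $\widetilde E$ we have $w_1=u_\Sigma$. So the left hand side is at most $d(\Gamma(N))\int_U\theta_U\MA(u_\Sigma)$. Near $\widetilde S\subset\widetilde E$ we have $w_2=v$, and $\MA(v)=(1-\varepsilon)^n\MA(u_0)$ by (M1). So the right hand side is at least $(1-\varepsilon)^n\,\delta\,d(\Gamma(N))$.
\ebew

\begin{thm}\label{main}
For any sequence of distinct congruence subgroups $\Gamma$ the varieties $X_\Gamma$ are eventually of general type, and
\[ \liminf\ \vol(X_\Gamma)/d(\Gamma)\ \ge\ r^n\delta . \]
\end{thm}

\proof
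Fix $\varepsilon$ and take $\Sigma$ and $U$ from proposition \ref{mass}. Put $d:=d(\Gamma)$ and $k':=r(k+1)$. Note that $k'$ does not depend on $\varepsilon$.

$(i)$ For $g\in\Sigma$ and a coset $\alpha\Gamma$ consider the Poincar\'e series
\[ P_i^{g,\alpha}(z):=\sum_{\gamma\in\alpha\Gamma}s_i(g\gamma z),\qquad0\le i\le n . \]
The terms tend to zero uniformly on compact sets, so the series converge. They are $\Gamma$-invariant, and their norms are bounded by the ultrametric inequality. By corollary \ref{alg} they are sections of $kL$. Write their Wronskian as
\[ \eta(P_0^{g,\alpha},\dots,P_n^{g,\alpha})=W^{g,\alpha}\cdot\eta(z_0,\dots,z_n). \]
Then $W^{g,\alpha}$ is a form of weight $k'$ whose $k$-th power is $\Gamma$-invariant. Apply Cauchy's estimates near a compact set that meets all $G$-orbits to the $G$-translates of the $P_i^{g,\alpha}$. This shows that $\|W^{g,\alpha}\|$ is bounded. Hence $(W^{g,\alpha})^k$ is a section of $kk'L$.

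$(ii)$ We claim that there is a finite set $\Phi\subset\Gamma(1)\setminus\{1\}$, independent of $\Gamma$, with the following property. If no element of $\Phi$ fixes $\beta\Gamma$, then $\iota_\beta$ is an open immersion and
\[ (\ast)\qquad\max_{g,\alpha}\ \log|W^{g,\alpha}(\beta^{-1}z)|=k'\,u_\Sigma(z)\qquad\mbox{for all }z\in U. \]
We work in the chart $z_0=1$ and fix a compact neighbourhood $U'$ of the closure of $U$. The functions $s_i(g\gamma z)$ are uniformly bounded on $U'$. Given $\varepsilon'>0$, they are smaller than $\varepsilon'$ on $U'$ for all $\gamma$ outside a finite set $\Theta$. Let $\Phi$ consist of the $\gamma\ne1$ that lie in $\Theta^{-1}\Theta$ or satisfy $\gamma U\cap U\ne\emptyset$.

The series $P_i^{g,\alpha}(\beta^{-1}z)$ runs over $\alpha\Gamma\beta^{-1}$. These sets partition $\Gamma(1)$, and by our assumption on $\beta\Gamma$ each contains at most one $\gamma\in\Theta$. We have $\eta(s_0,\dots,s_n)=f^r\eta(z_0,\dots,z_n)$. Therefore, by Cauchy's estimates, $W^{g,\alpha}(\beta^{-1}z)$ is on $U$ either $O(\varepsilon')$ or, up to a factor in $\FF_q^*$, equal to $f(g\gamma z)^r+O(\varepsilon')$. Likewise $f(g\gamma z)^r=O(\varepsilon')$ for $\gamma\notin\Theta$. The implied constants depend only on $U$ and $U'$. Since $\log|f^r|=k'\ell$ and $u_\Sigma$ is bounded below on $U$, the ultrametric inequality gives $(\ast)$ for small $\varepsilon'$.

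By proposition \ref{BS} the claim applies to $(1-o(1))\,d$ cosets. In particular we may assume that the $W^{g,\alpha}$ do not all vanish.

$(iii)$ Let $X'\to\Xbar_\Gamma$ be the normalized graph of the rational map defined by the $W^{g,\alpha}$, and let $M$ be the pullback of the hyperplane class under this map. For the cosets in $(ii)$, the morphism $X'\to\Xbar_\Gamma$ is an isomorphism over $\iota_\beta(U)$. There the standard metric of $M$ has potential $k'u_\Sigma$. From (M1), (M2) and proposition \ref{mass} we get
\[ (\dagger)\qquad M^n\ \ge\ (1-o(1))\,(1-\varepsilon)^n\,k'^n\,\delta d . \]

$(iv)$ By $(i)$ we can write $M=k'L-Z$ with an effective $\QQ$-Cartier $\QQ$-divisor $Z$ on $X'$. On the other hand $M$ is generated by the Wronskians, which are sections of $K+rkL$ on every normal model over $X'$. Every prime divisor of a normal model appears on such a model. So the sections of multiples of
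\[ M-rkL=rL-Z \]
are regular pluricanonical forms on $X_\Gamma$.

For sufficiently divisible $j$ choose a section of $jrkL$ which vanishes on no component of $Z$. As $X'$ is normal, multiplication by it is an injection
\[ H^0(jrL)/H^0(jrL-jZ)\ \hookrightarrow\ H^0(jk'L)/H^0(jM). \]
Letting $j\to\infty$ and using $(\dagger)$ we obtain
\[ \begin{array}{rcl}
\vol(rL-Z)&\ge&r^nL^n-(k'^nL^n-M^n)\\[2mm]
&\ge&\bigl(r^n-k'^n(1-(1-\varepsilon)^n)-o(1)\bigr)\,\delta d .
\end{array} \]
For small $\varepsilon$ this shows that $rL-Z$ is eventually big, so that $X_\Gamma$ is of general type. Since $\varepsilon$ was arbitrary, the bound for the volume follows as well.
\ebew

\begin{cor}
For fixed $A$ and $r$, only finitely many varieties which are not of general type occur, up to isomorphism, as components of Drinfeld modular varieties of rank $r$.
\end{cor}

\Thm{Remark} Let $A=\FF_q[t]$ and $r=2$. Then the theorem bounds the genus from below by $(1-o(1))\,d(\Gamma)/(q^2-1)$. By the formulas in \cite{Ge} this is asymptotically an equality for $\Gamma(N)$. Neither $q$ nor $r$ can be allowed to vary in the corollary, since the varieties of level $t$ are always rational.

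\section*{Part II: Subvarieties of $X_1(N)$}
\setcounter{section}{2}
\setcounter{thm}{0}

Let $N\subset A$ be a nonzero proper ideal, and from now on put $d:=\deg N$. The space $X_1(N)$ classifies pairs $(\phi,x)$ over $C$, where $\phi$ is a Drinfeld module of rank $r$ and $x$ generates a submodule isomorphic to $A/N$. Each pair has a unique model with $x=1$.

Let $Y\subset X_1(N)$ be a subvariety of dimension $m$, with $1\le m\le r-1$, and let $K$ be its function field. Over $K$ we have the polynomial $\phi_t=\sum_{i=0}^\rho g_iX^{q^i}$ with $g_0=t$, and the $d$-dimensional $\FF_q$-space
\[ V:=\{\phi_a(1):\ a\in A\}\subset K , \]
which is stable under $\phi$. Fix generators of the $\FF_q$-algebra $A$, including $t$. We assume that $d>r\deg a$ for each generator $a$. The coefficients of these $\phi_a$ generate $K$, and they are recovered from the values of $\phi_a$ on $V$ by interpolation. Hence $V$ generates $K$ over $C$.

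For a nonzero subspace $W\subset V$ let $\Pi_W$ be the geometric mean of its nonzero elements. Here and below, products with rational exponents are formal; a suitable power is an actual function or form. Let $\calB$ be the set of $w=(w_0,\dots,w_m)\in V^{m+1}$ with $\eta(w)\ne0$. It is not empty, because $V$ contains $1$ and generates $K$. Each $w\in\calB$ spans a subspace $\langle w\rangle$ of dimension $m+1$. Put
\[ \xi:=\prod_{w\in\calB}\left(\frac{\eta(w)}{\Pi_{\langle w\rangle}^{\,m+1}}\right)^{1/|\calB|},\qquad h:=\Pi_V\cdot g_\rho^{1/(q^\rho-1)} . \]
The canonical form $\xi$ may have poles. We will cancel them with a power of the function $h$.

Fix a prime divisor on a normal model of $Y$, and extend its valuation $\ord$ to an algebraic closure of $K$. Put
\[ y_0:=\min_{i\ge1}\frac{\ord g_i}{q^i-1},\qquad\sigma(x):=-\ord x-y_0,\qquad c_i:=(q^i-1)y_0-\ord g_i . \]
We call $\sigma(x)$ the {\em size} of $x$. We have $c_i\le0$, with equality for $i=0$ and for some $i\ge1$. For $y\ge0$ the polynomial $\phi_t$ maps the disc $\{\sigma\le y\}$ onto the disc $\{\sigma\le P(y)\}$, where
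\[ P(y):=\max_i\,(c_i+q^iy),\qquad qy\le P(y)\le q^\rho y . \]
Write the right hand slope of $P$ at $y$ as $q^{\rho-\nu(y)}$. Then $\nu$ is nonincreasing, and $\nu(y)$ is the codimension in $\ker\phi_t$ of the space of roots of size at most $y$.

A nonzero $v\in V$ has size $\ge0$. Otherwise $\phi_{t^i}(v)/v$ would have residue $t^i$ for all $i$, although $V$ is finite. Since $(q^i-1)y_0\in\ZZ$ for some $1\le i\le\rho$, a positive size in $V$ is at least $q^{-\rho}$. Let $T$ be the largest size in $V$. For $W\subset V$ and $y\ge0$ let $j_W(y)$ be the codimension in $W$ of $W_y:=\{v\in W:\sigma(v)\le y\}$, and put $j:=j_V$. Counting the elements of size $>y$ gives
\[ (\ast\ast)\qquad\sigma(\Pi_W)=\int_0^T\frac{1-q^{-j_W(y)}}{1-q^{-\dim W}}\,dy . \]

\begin{lemma}\label{codim}
For $y\ge0$ one has $j(y)\le\nu(y)+j(P(y))$. In particular $j(y)\le l\rho$ if $q^ly\ge T$ for an integer $l\ge0$.
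\end{lemma}

\proof
The polynomial $\phi_t$ induces a linear map $V/V_y\to V/V_{P(y)}$. An element of the kernel differs from a root of $\phi_t$ by an element of size at most $y$. So the kernel has dimension at most $\nu(y)$. The second claim follows by iteration.
\ebew

\begin{lemma}\label{xi}
There is a constant $c>0$, depending only on $q$, $\rho$ and $m$, such that $\ord\xi\ge cT-1$. If $T=0$, then $\ord\xi\ge0$.
\end{lemma}

\proof
Let $w\in\calB$ and $W=\langle w\rangle$. A change of basis of $W$ multiplies $\eta(w)$ by a constant. So we can compute with a basis $e_0,\dots,e_m$ adapted to the filtration by size. The form
\[ \frac{\eta(e_0,\dots,e_m)}{e_0\cdots e_m}=d\log\frac{e_1}{e_0}\wedge\dots\wedge d\log\frac{e_m}{e_0} \]
has at most a simple pole, and no pole if $T=0$. Since $\sum\sigma(e_i)=\int_0^Tj_W$, equation $(\ast\ast)$ gives
\[ \ord\frac{e_0\cdots e_m}{\Pi_W^{m+1}}=\int_0^T\psi(j_W(y))\,dy,\qquad\psi(i):=(m+1)\frac{1-q^{-i}}{1-q^{-m-1}}-i . \]
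The function $\psi$ is strictly concave and vanishes at $0$ and $m+1$. So $c':=\min_{1\le i\le m}\psi(i)$ is positive, and the integrand is nonnegative.

Let $T/2\le y<T$. By lemma \ref{codim} we have $1\le j(y)\le\rho$. We count the $w\in\calB$ with $w_0\in V_y$ and $w_1\notin V_y$; they satisfy $1\le j_{\langle w\rangle}(y)\le m$. A tuple lies in $\calB$ if and only if the pairs $(w_i,dw_i)$ are independent in the $(m+1)$-dimensional space $K\oplus\Omega_{K/C}$. The pairs $(v,dv)$ with $v\in V$ span this space. So, once $w_0,\dots,w_{i-1}$ are chosen, independence excludes only a proper subspace of $V$ for $w_i$.

The proportion of admissible choices is therefore at least $q^{-\rho}/2$ for $w_0$. It is at least $1/4$ for $w_1$, which has to avoid two proper subspaces, and at least $1/2$ for each further $w_i$. Thus our tuples make up at least the proportion $q^{-\rho}2^{-m-2}$ of $V^{m+1}$, and hence of $\calB$. Averaging over $\calB$ and integrating over $y$ proves the lemma with $c=c'q^{-\rho}2^{-m-3}$.
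\ebew

The number $\ord h$ is the average over $V\setminus\{0\}$ of the local height used by Ingram \cite{I}, and the constant $R$ below is the logarithmic capacity of Baker and Hsia \cite{BH}. The idea of averaging local heights over torsion points is familiar from the work of Hindry and Silverman \cite{HS}.

\begin{lemma}\label{h}
One has $\ord h\ge-T/(q^d-1)$. For each $T_0>0$ there is a constant $c''>0$, depending only on $q$, $\rho$ and $T_0$, such that
\[ \ord h\ \ge\ c''-\frac{T}{q^d-1}\qquad\mbox{if }\ 0<T\le T_0 . \]
\end{lemma}

\proof
Put $R:=-c_\rho/(q^\rho-1)$, so that $\ord h=R-\sigma(\Pi_V)$. For $y>0$ put $J(y):=\sum_{l\ge0}\nu(P^l(y))$, where $P^l$ is the $l$-th iterate. This is a finite sum, and $j\le J$ by lemma \ref{codim}. The functions $q^{-l\rho}P^l$ vanish at $0$, and their slopes decrease to $q^{-J}$. For large $y$ we have $P(y)-R=q^\rho(y-R)$, so their limit is $y-R$ there. Hence $R=\int_0^\infty(1-q^{-J})\,dy$. Together with $(\ast\ast)$ this gives
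\[ \ord h\ \ge\ \int_0^\infty\bigl(q^{-j(y)}-q^{-J(y)}\bigr)\,dy-\frac T{q^d-1}. \]
The integrand is nonnegative, which proves the first claim.

Now let $0<T\le T_0$ and $0<y<q^{-2\rho}$. Then $P(y)<q^{-\rho}$, so that $j(y)=j(P(y))=j(0)\ge1$. In particular $J(y)\ge1$, and hence $\nu(y)\ge1$. It follows that $J(y)\ge1+J(P(y))\ge1+j(0)$. The integral is therefore at least $\frac12q^{-2\rho-j(0)}$. Finally $j(0)=j(q^{-2\rho})$ is bounded in terms of $q$, $\rho$ and $T_0$ by lemma \ref{codim}.
\ebew

\begin{thm}
There is a constant $d_0$, depending only on $A$ and $r$, such that for $\deg N\ge d_0$ every positive dimensional subvariety $Y\subset X_1(N)$ is of general type.
\end{thm}

\proof
Choose $c$ as in lemma \ref{xi} for all $m\le r-1$. Apply lemma \ref{h} with $T_0:=2/c$, and choose an integer $b\ge1/c''$. Let $d_0$ be so large that our assumption on $d$ holds for $d\ge d_0$, and that $b/(q^{d_0}-1)\le c/4$. We claim that along every prime divisor
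\[ \ord(\xi h^b)\ \ge\ cT/4 . \]
If $T=0$, both factors have nonnegative order. If $0<T\le T_0$, the order is at least $cT-1+bc''-cT/4$. If $T>T_0$, it is at least $cT-1-cT/4$, and $1<cT/2$. This proves the claim.

Let $l\ge4/c$ be sufficiently divisible and put $\Xi:=(\xi h^b)^l$. This is a nonzero $l$-canonical form. A quotient of two nonzero elements of $V$ has a pole of order at most $T$, and $1\in V$. Hence $v\,\Xi$ is regular for all $v\in V$. Since $V$ generates $K$, these forms define a birational map.
\ebew

In positive characteristic a variety of general type can be unirational. Here this does not happen.

\begin{cor}
For $\deg N\ge d_0$ the space $X_1(N)$ contains no curve of geometric genus $0$ or $1$. In particular none of its positive dimensional subvarieties is uniruled, even by an inseparable map.
\end{cor}

\begin{thebibliography}{CKK}

\bibitem[ABB]{ABB}Abert M., Bergeron N., Biringer I., Gelander T., Nikolov N., Raimbault J., Samet I., On the growth of $L^2$-invariants for sequences of lattices in Lie groups, {\em Ann. of Math.} 185 (2017) 711--790

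\bibitem[BH]{BH}Baker M., Hsia L.-C., Canonical heights, transfinite diameters, and polynomial dynamics, {\em J. Reine Angew. Math.} 585 (2005) 61--92

\bibitem[Ba]{Ba}Bartenwerfer W., Der erste Riemannsche Hebbarkeitssatz im nichtarchimedischen Fall, {\em J. Reine Angew. Math.} 286/287 (1976) 144--163

\bibitem[BT]{BT}Bedford E., Taylor B.A., A new capacity for plurisubharmonic functions, {\em Acta Math.} 149 (1982) 1--40

\bibitem[Be]{Be}Berkovich V., The automorphism group of the Drinfeld half-plane, {\em C. R. Acad. Sci. Paris} 321 (1995) 1127--1132

\bibitem[Bo]{Bo}Borisov L., A finiteness theorem for subgroups of ${\rm Sp}(4,\ZZ)$, {\em J. Math. Sci.} 94 (1999) 1073--1099

\bibitem[Br]{Br}Brunebarbe Y., A strong hyperbolicity property of locally symmetric varieties, arXiv:1606.03972

\bibitem[CL]{CL}Chambert-Loir A., Mesures et \'equidistribution sur les espaces de Berkovich, {\em J. Reine Angew. Math.} 595 (2006) 215--235

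\bibitem[CLD]{CLD}Chambert-Loir A., Ducros A., Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich, arXiv:1204.6277

\bibitem[CKK]{CKK}Cornelissen G., Kato F., Kool J., A combinatorial Li--Yau inequality and rational points on curves, {\em Math. Ann.} 361 (2015) 211--258

\bibitem[D]{D}Drinfeld V.G., Elliptic modules, {\em Mat. Sbornik} 94 (1974) 594--627

\bibitem[FKS]{FKS}Fukaya T., Kato K., Sharifi R., Toroidal compactifications of the moduli spaces of Drinfeld modules, arXiv:2008.13376

\bibitem[Ge]{Ge}Gekeler E.-U., {\em Drinfeld Modular Curves}, Lecture Notes in Math. 1231, Springer, Berlin (1986)

\bibitem[Gl]{Gl}Gluck D., Sharper character value estimates for groups of Lie type, {\em J. Algebra} 174 (1995) 229--266

\bibitem[HS]{HS}Hindry M., Silverman J.H., The canonical height and integral points on elliptic curves, {\em Invent. Math.} 93 (1988) 419--450

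\bibitem[I]{I}Ingram P., The filled Julia set of a Drinfeld module and uniform bounds for torsion, arXiv:1210.3059

\bibitem[Ka]{Ka}Kapranov M.M., On cuspidal divisors on the modular varieties of elliptic modules, {\em Math. USSR Izv.} 30 (1988) 533--547

\bibitem[Ku]{Ku}Kurihara A., Construction of $p$-adic unit balls and the Hirzebruch proportionality, {\em Am. J. Math.} 102 (1980) 565--648

\bibitem[Ma]{Ma}Ma S., On the Kodaira dimension of orthogonal modular varieties, {\em Invent. Math.} 212 (2018) 859--911

\bibitem[Mu]{Mu}Mustafin G.A., Nonarchimedean uniformization, {\em Math. USSR Sb.} 34 (1978) 187--214

\bibitem[N]{N}Nadel A.M., The nonexistence of certain level structures on abelian varieties over complex function fields, {\em Ann. of Math.} 129 (1989) 161--178

\bibitem[P]{P}Pink R., Compactification of Drinfeld modular varieties and Drinfeld modular forms of arbitrary rank, {\em Manuscripta Math.} 140 (2013) 333--361

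\bibitem[T]{T}Tai Y.-S., On the Kodaira dimension of the moduli space of abelian varieties, {\em Invent. Math.} 68 (1982) 425--439

\end{thebibliography}
\end{document}
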